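\documentclass[12pt]{article}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}

\title{Small profinite groups are nilpotent-by-finite}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We prove that a pro-$p$ group with fewer than $2^{\aleph_0}$ automorphism orbits on $n$-tuples, for every $n$, is nilpotent. It follows that every small profinite group in the sense of Newelski is nilpotent-by-finite. This confirms the conjecture that such groups are solvable-by-finite. We also obtain a structure theorem for all small compact $G$-groups. No stability assumption is made.
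\end{abstract}

\section{Introduction}

A recurring question in model theory is how much algebraic structure is forced on a group by having few types. For profinite groups, the role of types is played by orbits. Following Newelski \cite{Ne1,Ne2}, a profinite group equipped with a compact group of automorphisms is called small if there are only countably many orbits on $n$-tuples for each $n$. Newelski conjectured that such a group is abelian-by-finite. His conjecture is customarily divided into three steps: a small profinite group is solvable-by-finite (A); if it is solvable-by-finite, then it is nilpotent-by-finite (B); and if it is nilpotent-by-finite, then it is abelian-by-finite (C).

Earlier results on these conjectures assume that some independence relation behaves well. Newelski proved his conjecture for $m$-normal groups, and Wagner \cite{Wa} proved it for $m$-stable ones. In the wider class of small compact $G$-groups, where $G$ is only Polish, $nm$-stability implies virtual solvability (Krupi\'nski \cite{Kr}) and even virtual nilpotency (Krupi\'nski and Wagner \cite{KW2}). Without such assumptions, there are structural results on rings \cite{KW,DK} and implications between the conjectures. In particular, Krupi\'nski \cite{Kr1}, building on \cite{KW}, showed that (A) implies (B), so that Newelski's conjecture reduces to (A) and (C).

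In this paper, we prove (A), and we prove (B) along the way: {\em every small profinite group is nilpotent-by-finite} (Theorem \ref{main profinite}). We do not address (C). The heart of the proof is a statement which needs no topology on the acting group: {\em a pro-$p$ group with fewer than $2^{\aleph_0}$ automorphism orbits on $n$-tuples, for every $n$, is nilpotent} (Theorem \ref{main}). This is a pro-$p$ counterpart of Wilson's conjecture \cite{Wi1} that locally nilpotent $\omega$-categorical groups are nilpotent; see \cite{dET} for recent work on that conjecture, and \cite{Ch} for Cherlin's theorem on $\omega$-categorical nil rings.

The method is to find, inside a counterexample $K$, another counterexample $K'$ such that $m$ elements of $K$ code $m+1$ elements of $K'$. If $m$ and the number of parameters involved stay bounded, the construction can be iterated, and one spare element is gained at each stage. The spare elements then produce $2^{\aleph_0}$ orbits. In Section 3, we make this precise and apply it to modules. In Section 4, we apply it to pro-$p$ groups. Two ideas used there come from elsewhere. One is the growth of normalizers of intersections, familiar from Sylow theory and from the Alperin--Lyons proof \cite{AL} of the Baer--Suzuki theorem. The other is Ab\'ert's device \cite{Ab} of modifying a permutation by an element which fixes an initial segment of a trajectory. Section 5 contains the consequences for small compact $G$-groups, small profinite groups and groups definable in small theories. The only deep external result we use is Wilson's theorem on compact torsion groups, and it is needed only in Section 5.

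\section{Preliminaries}

We begin with the notions of smallness. A {\em compact $G$-group} is a pair $(H,G)$ in which a Polish group $G$ acts continuously, by automorphisms, on a compact Hausdorff group $H$. It is {\em small} if $G$ has countably many orbits on $H^n$ for every $n$. In that case $H$ is a countably based profinite group (see \cite{Kr}). If moreover $G$ is compact, $(H,G)$ is called a {\em small profinite group}. In a small profinite group, the $G$-invariant open normal subgroups form a basis of neighborhoods of the identity.

Most of our arguments need less.

\begin{definition}
Let $H$ be a profinite group, and let $G$ be an abstract group acting on $H$ by continuous automorphisms. The pair $(H,G)$ is {\em sparse} if $G$ has fewer than $2^{\aleph_0}$ orbits on $H^n$ for every $n$.
\end{definition}

The action need not be faithful. For a finite set or tuple $A$ in $H$, we write $G_A$ for its pointwise stabilizer. A set is {\em $A$-closed} if it is closed and $G_A$-invariant.

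\begin{remark}\label{sections}
Let $(H,G)$ be sparse.\\
(i) If $H_2\lhd H_1\leq H$ are $A$-closed, then $(H_1/H_2,G_A)$ is sparse.\\
(ii) $H$ is locally finite.
\end{remark}
{\em Proof.} (i) Distinct $G_A$-orbits of tuples $\bar b$ give distinct $G$-orbits of tuples $(A,\bar b)$.\\
(ii) The closed subgroup generated by a finite set $A$ is fixed pointwise by $G_A$. By (i), it has fewer than $2^{\aleph_0}$ elements. Being profinite, it is finite. \hfill $\blacksquare$\\

We will apply results about sparse pairs to sections as in (i) without further comment.

We write $x^g=g^{-1}xg$. For a profinite group $K$, the symbol $\gamma_n(K)$ denotes the $n$-th term of the {\em closed} lower central series. If $K$ is pro-$p$, every open subgroup contains some $\gamma_n(K)$. For $z\in K$, the closed normal subgroup of $K$ generated by $z$ is denoted by $L_z$. The Fitting subgroup $F(K)$ is the subgroup generated by all nilpotent normal subgroups. We use Fitting's theorem: the product of nilpotent normal subgroups of classes $c$ and $d$ has class at most $c+d$. Also, a proper subgroup of a nilpotent group is properly contained in its normalizer, and the sequence of iterated normalizers reaches the whole group in finitely many steps.

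By the Baire category theorem, a profinite group covered by countably many closed sets has a coset of an open normal subgroup inside one of these sets. In particular, a profinite group which is the union of an increasing sequence of closed subgroups equals one of them. Hence an abelian profinite torsion group has finite exponent. It follows that if $(H,G)$ is sparse and $H$ is a solvable pro-$p$ group, then $H$ has a finite series of closed characteristic subgroups with elementary abelian factors.

A {\em sparse module} is a triple $(K,V,G)$ of the following kind. The group $K$ is pro-$p$ and acts continuously, on the right, on a profinite abelian group $V$ of exponent $p$. The group $G$ acts on $V\rtimes K$, preserving $V$ and $K$, and $(V\rtimes K,G)$ is sparse. For example, if $K$ and $V$ are $A$-closed sections of a sparse pair, with $K$ pro-$p$ and $V$ elementary abelian of exponent $p$, and $K$ acts on $V$ by conjugation, then $(K,V,G_A)$ is a sparse module.

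Submodules are always closed. For a submodule $W$ and $L\lhd K$, let $[W,L]$ be the closed span of all $w(g-1)$ with $w\in W$ and $g\in L$. Put $[W,{}_0L]=W$ and $[W,{}_{k+1}L]=[[W,{}_kL],L]$. We say that $L$ acts nilpotently on $W$ if $[W,{}_kL]=0$ for some $k$, and that $W$ is {\em nilpotent} if $K$ does so. A finite $p$-group always acts nilpotently. Note that $[W,L_z]$ is the submodule generated by $W(z-1)$, and that $[W,{}_kL_z]$ is the closed span of the elements
\begin{equation*}\tag{$*$}
w(z^{g_1}-1)\cdots(z^{g_k}-1),\qquad w\in W,\ g_1,\dots,g_k\in K.
\end{equation*}

The next two facts are used only in Section 5. The first is due to Wilson \cite{Wi2} and depends on the classification of finite simple groups.

\begin{fact}\label{Wilson}
A profinite torsion group has a finite series of closed characteristic subgroups in which each factor is a pro-$p$ group for some prime $p$, or a Cartesian product of isomorphic finite simple groups.
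\end{fact}

The second is due to Newelski \cite{Ne1}. We recall its proof.

\begin{fact}\label{closed}
In a small profinite group $(H,G)$, every $G$-invariant subgroup $T$ is closed.
\end{fact}
{\em Proof.} The closure $\overline T$ is a countable union of compact orbits, so some orbit has nonempty interior in $\overline T$. This orbit meets $T$, and so it lies in $T$. Thus $T$ is an open subgroup of $\overline T$, whence $T=\overline T$. \hfill $\blacksquare$

\section{General context}

We first give two ways of producing $2^{\aleph_0}$ orbits. The first replaces the ascending chain condition, which holds for invariant subgroups of small profinite groups but may fail in sparse pairs.

\begin{lemma}\label{chains}
Let $(H,G)$ be sparse, with $H$ a pro-$p$ group. Let $X_0\subseteq X_1\subseteq\dots$ be $\emptyset$-closed subsets of $H$ such that $1\in X_i=X_i^{-1}$ and $X_iX_i\subseteq X_{i+1}$. Let $K$ be the closure of the subgroup $X=\bigcup_iX_i$. Then $\gamma_n(K)\subseteq X_i$ for some $n$ and $i$.
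\end{lemma}
{\em Proof.} Suppose not, and put $K_n=\gamma_n(K)$. Since $X\cap K_n$ is dense in $K_n$, it is not contained in any $X_i$. By compactness, $\bigcap_nX_iK_n=X_i$.

We define $i_j$, $a_j\in X$ and $n_{j+1}$ recursively, starting from $n_0=1$. Take $i_j$ such that $X_{i_j}$ contains all products $a_0^{\eta_0}\cdots a_{j-1}^{\eta_{j-1}}$ with exponents in $\{0,1\}$. Choose $a_j\in(X\cap K_{n_j})\setminus X_{i_j+1}$. Then choose $n_{j+1}>n_j$ with $a_j\notin X_{i_j+1}K_{n_{j+1}}$.

For $\eta\in2^\omega$, the product $a_\eta=a_0^{\eta_0}a_1^{\eta_1}\cdots$ converges. For each $j$, it can be written as $ba_j^{\eta_j}k$ with $b\in X_{i_j}$ and $k\in K_{n_{j+1}}$. Since $X_{i_j}^{-1}X_{i_j}\subseteq X_{i_j+1}$, we get
$$a_\eta\in X_{i_j}K_{n_{j+1}}\iff\eta_j=0.$$
The sets $X_{i_j}K_{n_{j+1}}$ are $G$-invariant. So the elements $a_\eta$ lie in pairwise distinct orbits, a contradiction. \hfill $\blacksquare$\\

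The second is the coding argument described in the introduction.

\begin{definition}
Let $m,s\geq1$, and let $(H,G)$ and $(H',G')$ be sparse. We write $(H',G')\prec_{m,s}(H,G)$ if:\\
(i) $H'$ is nontrivial and $G'=G_{\bar a}$ for some $\bar a\in H^s$,\\
(ii) there is a continuous $G'$-equivariant map from an $\bar a$-closed subset of $H^m$ onto $(H')^{m+1}$.
\end{definition}

\begin{lemma}\label{coding}
For fixed $m$ and $s$, there is no infinite sequence of sparse pairs $(H_j,G_j)$ with $(H_{j+1},G_{j+1})\prec_{m,s}(H_j,G_j)$ for all $j\in\omega$.
\end{lemma}
{\em Proof.} Suppose there is one. Let $\bar a_j\in H_j^s$ and $Y_j\subseteq H_j^m$ be the tuple and the closed set from the definition. Put
$$r=s+m(s+1)\quad\mbox{and}\quad Z_j=\{\bar a_j\}\times Y_j^{s+1}\subseteq H_j^r.$$
As $(m+1)(s+1)=r+1$, we obtain continuous $G_{j+1}$-equivariant surjections
$$f_j\colon Z_j\to H_{j+1}^r\times H_{j+1}.$$
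Fix $e_j\in H_{j+1}\setminus\{1\}$. For every $\eta\in2^\omega$, there is a sequence $(u_j^\eta)_j\in\prod_jZ_j$ such that
$$f_j(u^\eta_j)=(u^\eta_{j+1},e_j^{\eta_j})\quad\mbox{for all }j.$$
Indeed, any finite number of these closed conditions can be satisfied by working backwards, using surjectivity, and $\prod_jZ_j$ is compact.

Suppose $g\in G_0$ maps $u_0^\eta$ to $u_0^\nu$. If $g\in G_j$ and $gu_j^\eta=u_j^\nu$, then $g$ fixes $\bar a_j$, so $g\in G_{j+1}$. Applying $f_j$, we get $gu^\eta_{j+1}=u^\nu_{j+1}$ and $g(e_j^{\eta_j})=e_j^{\nu_j}$. The last equality forces $\eta_j=\nu_j$. By induction, $\eta=\nu$. So $G_0$ has $2^{\aleph_0}$ orbits on $H_0^r$, a contradiction. \hfill $\blacksquare$\\

Our first use of Lemma \ref{coding} has $m=1$: one vector will code two.

\begin{theorem}\label{modules}
Let $(K,V,G)$ be a sparse module. If $L_z$ acts nilpotently on $V$ for every $z\in K$, then $V$ is nilpotent.
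\end{theorem}
{\em Proof.} Suppose that $V$ is not nilpotent. The group $K$ is fixed throughout the proof. For a $K$-module $W$, put
$$S_c(W)=\{z\in K:[W,{}_cL_z]=0\}.$$
By $(*)$, this set is closed. Let ${\cal M}_c$ be the class of non-nilpotent sparse modules $(K,W,G')$, with arbitrary $G'$, for which $S_c(W)$ contains an open subgroup of $K$.\\[3mm]
{\bf Claim 1} If $(K,W,G')$ is a non-nilpotent sparse module and $S_c(W)$ has nonempty interior, then ${\cal M}_c\neq\emptyset$.\\[2mm]
{\em Proof of Claim 1.} Let $aK_0\subseteq S_c(W)$, where $K_0$ is an open subgroup. The $a$-closed submodules $[W,{}_iL_a]$, $i\leq c$, form a series from $W$ to $0$. So some factor $W_1$ of this series is not nilpotent. Since $L_a$ acts trivially on $W_1$, the elements $z$ and $az$ act on $W_1$ in the same way. Hence $K_0\subseteq S_c(W_1)$. \hfill $\square$\\

We have $K=\bigcup_cS_c(V)$, so by the Baire category theorem and Claim 1, some ${\cal M}_c$ is nonempty. Take the least such $c$. Then $c\geq2$, because a module on which an open subgroup acts trivially is nilpotent. By Claim 1,
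\begin{equation*}\tag{$\dagger$}
S_{c-1}(W)\mbox{ is nowhere dense for every non-nilpotent sparse $K$-module }W.
\end{equation*}
By Lemma \ref{coding}, the next claim gives a contradiction.\\[3mm]
{\bf Claim 2} For every $(K,W,G')\in{\cal M}_c$, there is $(K,U,G'')\in{\cal M}_c$ such that $(U,G'')\prec_{1,2}(W,G')$.\\[2mm]
{\em Proof of Claim 2.} Let $K_0\subseteq S_c(W)$ be an open subgroup. Let $Z_k$ be the largest submodule of $W$ with $[Z_k,{}_kK]=0$. No $W/Z_k$ is nilpotent. So, by $(\dagger)$, there is $z\in K_0$ outside all the sets $S_{c-1}(W/Z_k)$. This means that $[W,{}_{c-1}L_z]$ is not contained in any $Z_k$.

Put $W_0=[W,{}_{c-2}L_z]$. The closed subgroup $W_0(z-1)$ generates $[W,{}_{c-1}L_z]$ as a module, so it is not contained in any $Z_k$. By the Baire category theorem, it is not contained in $\bigcup_kZ_k$ either. Hence there is $v\in W_0$ such that the submodule $A$ generated by $v(z-1)$ is not nilpotent. As $A\subseteq[W,{}_{c-1}L_z]$ and $z\in S_c(W)$, the group $L_z$ acts trivially on $A$.

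Using $(\dagger)$ again, choose $t\in K_0$ outside all the sets $S_{c-1}([A,{}_kK])$. Let $A_0$ be the largest submodule of $A$ with $[A_0,{}_{c-1}L_t]=0$. It contains no $[A,{}_kK]$, so $A/A_0$ is not nilpotent. Put
$$\alpha=v(z-1)t\quad\mbox{and}\quad\beta=v(t-1),\quad\mbox{so that}\quad\alpha+\beta=v(zt-1).$$
The vector $\alpha$ generates $A$. Let $B$ and $C$ be the submodules generated by $\beta$ and $\alpha+\beta$, respectively. Then
$$A+B=A+C=B+C.$$

Since $B\subseteq[W,L_t]$ and $t\in K_0$, we have $[B,{}_{c-1}L_t]=0$. So $A\cap B\subseteq A_0$. In the same way, $[C,{}_{c-1}L_{zt}]=0$. But $zt$ and $t$ act identically on $A$, so $A\cap C\subseteq A_0$ as well. Therefore,
$$U=A/\big((A\cap B)+(A\cap C)\big)$$
is not nilpotent. With $G''=G'_{\alpha,\beta}$, we have $(K,U,G'')\in{\cal M}_c$.

For $w\in A+B$, let $\pi_B(w)$ be the image in $U$ of any $a\in A$ such that $w-a\in B$. Define $\pi_C(w)$ in the same way, using $C$. Then $(\pi_B,\pi_C)\colon A+B\to U^2$ is a well-defined, continuous, $G''$-equivariant homomorphism. It maps $A$ onto the diagonal. Moreover, any $a\in A$ can be written as $b+c'$ with $b\in B$ and $c'\in C$. Then $\pi_B(b)=0$, and $\pi_C(b)$ is the image of $a$. So the homomorphism is onto. This proves the claim and the theorem. \hfill $\blacksquare$

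\begin{corollary}\label{solvable}
(i) If $(K,V,G)$ is a sparse module and $K$ is solvable, then $V$ is nilpotent.\\
(ii) Let $(H,G)$ be sparse, with $H$ a pro-$p$ group. If $H$ is solvable, then it is nilpotent.\\
(iii) Let $(H,G)$ be sparse, with $H$ a pro-$p$ group. If $L_z$ is nilpotent for every $z\in H$, then $H$ is nilpotent.
\end{corollary}
{\em Proof.} (i) If $K$ is abelian, then each $L_z=\langle z\rangle$ is a finite $p$-group, and Theorem \ref{modules} applies. In general, $\gamma_2(K)$ acts nilpotently by induction on the derived length. We finish by applying the abelian case to $K/\gamma_2(K)$ acting on the factors of the series $[V,{}_i\gamma_2(K)]$.\\
(ii) Apply (i) to the factors of a finite closed characteristic series of $H$ with elementary abelian factors.\\
(iii) Fix $z\in H$. Let $V$ be a factor of a finite closed characteristic series of $L_z$ with elementary abelian factors. By (i), every $L_u$ with $u\in H$ acts nilpotently on $V$. By Theorem \ref{modules}, so does $H$. Hence $L_z$ lies in a finite term of the upper central series of $H$. Thus $H$ is the union of these terms. They are closed, so one of them equals $H$. \hfill $\blacksquare$

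\begin{corollary}\label{Fitting}
Let $(H,G)$ be sparse, with $H$ a pro-$p$ group.\\
(i) Every $\emptyset$-closed nilpotent subgroup is contained in a maximal one.\\
(ii) $F(H)$ is closed and nilpotent, and $F(H/F(H))$ is trivial.
\end{corollary}
{\em Proof.} (i) By Zorn's lemma, it suffices to show that the nilpotency class is bounded along any chain of $\emptyset$-closed nilpotent subgroups. Otherwise, there is an increasing sequence $M_0\leq M_1\leq\dots$ of such subgroups with unbounded classes. Let $K$ be the closure of its union. By Lemma \ref{chains}, $\gamma_n(K)\leq M_i$ for some $n$ and $i$. So $K$ is solvable, and hence nilpotent by Corollary \ref{solvable}(ii), a contradiction.\\
(ii) Let $X_i$ be the set of all $z$ for which $L_z$ is nilpotent of class at most $2^i$. This set is closed, as it is defined by the vanishing of all commutators of weight $2^i+1$ in conjugates of $z$. By Fitting's theorem, the sets $X_i$ satisfy the assumptions of Lemma \ref{chains}, and their union is $F(H)$. Let $K$ be the closure of $F(H)$. Then $\gamma_n(K)\subseteq X_i$ for some $n$ and $i$. By Corollary \ref{solvable}(iii), $\gamma_n(K)$ is nilpotent. So $K$ is solvable, hence nilpotent, and $K=F(H)$.

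The same applies to $H/F(H)$. So the preimage of $F(H/F(H))$ in $H$ is a closed, characteristic, solvable subgroup. It is therefore nilpotent, and equal to $F(H)$. \hfill $\blacksquare$

\section{Pro-$p$ groups}

This section is devoted to the proof of the following theorem.

\begin{theorem}\label{main}
Let $H$ be a pro-$p$ group. Suppose that, for every $n$, the group of continuous automorphisms of $H$ has fewer than $2^{\aleph_0}$ orbits on $H^n$. Then $H$ is nilpotent.
\end{theorem}

By a {\em counterexample} we mean a sparse pair $(K,G)$ in which $K$ is a non-nilpotent pro-$p$ group. By Corollary \ref{solvable}(ii), such a $K$ is not solvable. By Corollary \ref{Fitting}(ii), $(K/F(K),G)$ is again a counterexample, and it has trivial Fitting subgroup.

The first lemma supplies non-nilpotent subgroups at the cost of one parameter.

\begin{lemma}\label{normalizers}
Let $(K,G)$ be a counterexample, $D$ a $\emptyset$-closed nilpotent subgroup of $K$, and $Z$ a finite subset of $D$. Then there are $y\in K$ and a $y$-closed nilpotent subgroup $I$ such that $Z\cup(D\cap D^y)\subseteq I$ and $N_K(I)$ is not nilpotent.
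\end{lemma}
{\em Proof.} By Corollary \ref{Fitting}(i), $D$ is contained in a maximal $\emptyset$-closed nilpotent subgroup $M$. If $N_K(M)$ is not nilpotent, take $I=M$ and $y=1$. Otherwise, $N_K(M)=M$ by maximality.

Since $K$ is locally finite and $M\neq K$, there is a finite subgroup $U\supseteq Z$ which is not contained in $M$. As $U$ is a $p$-group, we can choose $y\in N_U(U\cap M)\setminus M$. Then $M^y\neq M$. Also, $M^y$ is self-normalizing, so it is not a proper subgroup of the nilpotent group $M$. Thus $M^y\not\leq M$. Put
$$I_0=M\cap M^y\quad\mbox{and}\quad I_{j+1}=N_M(I_j).$$
These groups are $y$-closed and nilpotent. They contain $D\cap D^y$, and they contain $U\cap M\supseteq Z$.

Suppose for a contradiction that all the groups $N_K(I_j)$ are nilpotent. Put $M_0=M^y$ and $M_{j+1}=N_K(I_j)$. Then each $M_j$ is nilpotent, and $M_j\cap M=I_j$. If $M_j\not\leq M$, then $I_j$ is a proper subgroup of $M_j$, so some element of $M_j\setminus I_j=M_j\setminus M$ normalizes $I_j$. Hence $M_{j+1}\not\leq M$. By induction, no $M_j$ is contained in $M$. However, $I_j=M$ for some $j$, and then $M_{j+1}=N_K(M)=M$. \hfill $\blacksquare$\\

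For $m\geq1$, let ${\cal K}_m$ be the class of counterexamples $(K,G)$ such that $F(K)=1$ and every $2$-generated subgroup of $K$ has order at most $m$.

\begin{lemma}\label{bounded}
If there is a counterexample, then some ${\cal K}_m$ is nonempty.
\end{lemma}
{\em Proof.} Let $(K,G)$ be a counterexample. The closed sets $\{(a,b):|\langle a,b\rangle|\leq m\}$ cover $K^2$. So there are $m$, elements $a,b$ and an open subgroup $K_0$ such that
$$|\langle au,bv\rangle|\leq m\quad\mbox{for all }u,v\in K_0.$$
Apply Lemma \ref{normalizers} to $(K,G_{a,b})$ with $D=Z=\langle a,b\rangle$. We get $y$ and an $\{a,b,y\}$-closed nilpotent subgroup $I\ni a,b$ whose normalizer $N$ is not nilpotent. Choose $n$ with $\gamma_n(N)\leq K_0$, and put $K_1=\gamma_n(N)I/I$. Since $N$ is not solvable, $K_1$ is not nilpotent. For $u,v\in\gamma_n(N)$, the groups $\langle u,v\rangle$ and $\langle au,bv\rangle$ have the same image in $N/I$. Hence $(K_1/F(K_1),G_{a,b,y})\in{\cal K}_m$. \hfill $\blacksquare$\\

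Next, we find a subgroup which is far from being normal.

\begin{lemma}\label{nonnormal}
Let $(K,G)$ be a counterexample with $F(K)=1$. Then there are $a,b,x\in K$ and an $\{a,b\}$-closed subgroup $N$ such that $\gamma_j(N)\not\leq N^x$ for all $j$.
\end{lemma}
{\em Proof.} Write $K_n=\gamma_n(K)$.\\[3mm]
{\bf Claim} A nilpotent subgroup $E$ normalized by some $K_n$ is trivial.\\[2mm]
{\em Proof of Claim.} By Corollary \ref{Fitting}(ii), $F(K_n)$ is a nilpotent normal subgroup of $K$, so it is trivial. Hence $[E,K_n]\leq E\cap K_n=1$, and so $E\leq C_K(K_n)$. Also, $C_K(K_n)\cap K_n\leq F(K_n)=1$. Thus $C_K(K_n)$ embeds in $K/K_n$. Being nilpotent and normal in $K$, it is trivial. \hfill $\square$\\

Fix $a\in K\setminus\{1\}$. Let $E_n$ be the closed subgroup generated by the $K_n$-conjugates of $a$. The centralizers $C_K(E_n)$ form an increasing sequence of $a$-closed subgroups. Let $C$ be the closure of their union. By Lemma \ref{chains}, there are $k$ and $n_0$ such that $\gamma_k(C)$ centralizes $E:=E_{n_0}$.

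By the claim, $E$ is not nilpotent. Apply Lemma \ref{normalizers} to $(E,G_a)$ with $D=Z=\langle a\rangle$. We get $b\in E$ and an $\{a,b\}$-closed nilpotent subgroup $I\leq E$ such that $a\in I$ and $N:=N_E(I)$ is not nilpotent.

Suppose that for every $x\in K$ there is $j$ with $\gamma_j(N)\leq N^x$. By the Baire category theorem, there are $j$, $n$ and $x_0$ such that $\gamma_j(N)\leq N^x$ for all $x\in K_nx_0$. Put
$$B=\bigcap_{u\in K_n}N^u.$$
This is an $\{a,b\}$-closed subgroup of $N$, normalized by both $K_n$ and $N$. It contains $x_0\gamma_j(N)x_0^{-1}$, so $B\neq1$.

The group $F(B)$ is nilpotent and normalized by $K_n$, so $F(B)=1$ by the claim. Since $B$ and $I$ normalize each other, we get
$$[B,I]\leq B\cap I\leq F(B)=1.$$
So $B$ centralizes $a$. As $K_n$ normalizes $B$, it follows that $B$ centralizes $E_n$. Thus $B\leq C$, and so $\gamma_k(B)$ centralizes $E$. But $B\leq E$, so $\gamma_k(B)$ is abelian and $B$ is solvable. By Corollary \ref{solvable}(ii), $B=F(B)=1$, a contradiction. \hfill $\blacksquare$\\

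We now come to the main step.

\begin{proposition}\label{step}
For every $(K,G)\in{\cal K}_m$, there is $(K',G')\in{\cal K}_m$ such that $(K',G')\prec_{m,5}(K,G)$.
\end{proposition}
{\em Proof.} Take $a$, $b$ and $N$ from Lemma \ref{nonnormal}. The group $K$ acts on the right cosets of $N$, and $N^g$ is the stabilizer of $Ng$. For $x\in K$ and $l\geq1$, put
$$P_l(x)=\bigcap_{i=0}^{l-1}N^{x^i}.$$
Call $l$ {\em good} if there is $x\in K$ such that $\gamma_j(P_l(x))\not\leq N^{x^l}$ for all $j$. By Lemma \ref{nonnormal}, $1$ is good. Every element of $K$ has order at most $m$, so $P_l(x)\leq N^{x^l}$ whenever $l\geq m$. Hence there is a largest good $l$. Fix $x$ witnessing that it is good, and put
$$P=P_l(x)\quad\mbox{and}\quad D=P\cap N^{x^{-1}}.$$
{\bf Claim 1} For every $c\in P$, there is $j$ with $\gamma_j(D)\leq N^{x^lc}$.\\[2mm]
{\em Proof of Claim 1.} Put $w=xc$. The element $c$ fixes the cosets $Nx^i$ for $0\leq i\leq l-1$. Therefore,
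$$Nw^i=Nx^i\ \mbox{ for }-1\leq i\leq l-1,\quad\mbox{and}\quad Nw^l=Nx^lc.$$
Since $l+1$ is not good, $\gamma_j(P_{l+1}(w))\leq N^{w^{l+1}}$ for some $j$. Conjugation by $w^{-1}$ takes $P_{l+1}(w)$ to $\bigcap_{i=-1}^{l-1}N^{w^i}=D$, and it takes $N^{w^{l+1}}$ to $N^{w^l}=N^{x^lc}$. \hfill $\square$\\

By Claim 1 and the Baire category theorem in $P$, there are $j$, $n$ and $c\in P$ such that $\gamma_j(D)\leq N^{x^lcu}$ for all $u\in\gamma_n(P)$. Put
$$L=\gamma_n(P)\quad\mbox{and}\quad Q=L\cap\bigcap_{u\in L}N^{x^lcu}.$$
These groups are $\{a,b,x,c\}$-closed, and $Q\lhd L$.\\[3mm]
{\bf Claim 2} $L/Q$ is not nilpotent, but the image of $D\cap L$ in $L/Q$ is nilpotent.\\[2mm]
{\em Proof of Claim 2.} The second part holds because $\gamma_j(D\cap L)\leq Q$. For the first, suppose $\gamma_i(L)\leq Q$. Then $\gamma_i(L)\leq N^{x^lc}$. As $\gamma_i(L)$ is normal in $P$ and $c\in P$, we get $\gamma_i(L)\leq N^{x^l}$. The group $P/\gamma_i(L)$ is solvable, hence nilpotent by Corollary \ref{solvable}(ii). So some $\gamma_k(P)$ lies in $N^{x^l}$, contrary to the choice of $x$. \hfill $\square$\\

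Apply Lemma \ref{normalizers} to $(L/Q,G_{a,b,x,c})$ and the image of $D\cap L$, with $Z=\emptyset$, and lift the result to $L$. We obtain $y\in L$ and $\{a,b,x,c,y\}$-closed subgroups $Q\leq J\lhd R\leq L$ such that $J/Q$ is nilpotent, $R/Q$ is not nilpotent, and
$$(D\cap L)\cap(D\cap L)^y\leq J.$$
Put $G'=G_{a,b,x,c,y}$. Since $R/Q$ is not solvable, $(R/J,G')$ is a counterexample.

The group $S=\langle x,y\rangle$ has order at most $m$. List it as $g_1,\dots,g_m$, with repetitions if necessary, and put
$$X=\bigcap_{i=1}^mN^{g_i}.$$
Then $S$ normalizes $X$, and $X\leq D$ because $x\in S$. The subgroup $X\cap L$ is contained in $D\cap L$ and is normalized by $y$. Hence $X\cap L\leq J$.

Now, consider the map
$$\Phi\colon R^{m+1}\to K^m,\qquad\Phi(u_1,\dots,u_m,u)=(u_1g_1u,\dots,u_mg_mu).$$
It is continuous. It is $G'$-equivariant, since $G'$ fixes every $g_i$.\\[3mm]
{\bf Claim 3} Tuples with the same image under $\Phi$ have the same image in $(R/J)^{m+1}$.\\[2mm]
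{\em Proof of Claim 3.} Suppose $u_ig_iu=v_ig_iv$ for all $i$, and put $t=vu^{-1}$. Then
$$g_itg_i^{-1}=v_i^{-1}u_i\in R\leq N\quad\mbox{for all }i.$$
So $t\in X\cap R\leq J$. Since $S$ normalizes $X$, we also get $v_i^{-1}u_i=g_itg_i^{-1}\in X\cap R\leq J$ for all $i$. \hfill $\square$\\

The set $Y=\Phi[R^{m+1}]$ is closed and $G'$-invariant. By compactness, $\Phi\colon R^{m+1}\to Y$ is a quotient map. So, by Claim 3, there is a continuous $G'$-equivariant map from $Y$ onto $(R/J)^{m+1}$. Let $K'$ be the quotient of $R/J$ by its Fitting subgroup. It is a section of $K$, so its $2$-generated subgroups have order at most $m$. Thus $(K',G')\in{\cal K}_m$. Composing with the quotient map, we see that $(K',G')\prec_{m,5}(K,G)$. \hfill $\blacksquare$\\

\noindent
{\em Proof of Theorem \ref{main}.} Suppose there is a counterexample. By Lemma \ref{bounded}, some ${\cal K}_m$ is nonempty. Iterating Proposition \ref{step}, we obtain an infinite sequence which is decreasing for $\prec_{m,5}$. This contradicts Lemma \ref{coding}. \hfill $\blacksquare$

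\section{Applications}

We start with the structure of sparse pairs in general.

\begin{theorem}\label{structure}
Let $(H,G)$ be a small compact $G$-group or, more generally, a sparse pair.\\
(i) $H$ has a finite series of closed characteristic subgroups in which each factor is a nilpotent pro-$p$ group for some prime $p$, or a Cartesian power of a finite non-abelian simple group.\\
(ii) If $H$ is prosolvable, then it is solvable.\\
(iii) If $H$ is pronilpotent, then it is nilpotent.
\end{theorem}
{\em Proof.} By Remark \ref{sections}(ii), $H$ is a torsion group. So (i) follows from Fact \ref{Wilson} and Theorem \ref{main}, and (ii) follows from (i). In (iii), $H$ is the Cartesian product of its Sylow subgroups. Only finitely many of them are nontrivial, because $H$ is torsion. Each of them is characteristic, and so nilpotent by Theorem \ref{main}. \hfill $\blacksquare$\\

Part (i) shows in particular that $H$ has finite exponent. This also follows from the recent result \cite{FE} on arbitrary profinite torsion groups, which we have not used.

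The following standard example (see \cite[Example A]{Kr}) shows that, for Polish $G$, neither kind of factor in (i) can be omitted.\\[3mm]
{\bf Example } For a finite group $T$, let $S_\infty$ act on $T^\omega$ by permuting coordinates. This is a small compact $S_\infty$-group. If $T$ is a non-abelian simple group, then $T^\omega$ is not solvable-by-finite. If $T$ is a $p$-group of class $c$, then every open subgroup of $T^\omega$ has class $c$. So there is no absolute bound on the class in Theorem \ref{main}.\\

When $G$ is compact, we can say more. The next theorem establishes Conjectures (A) and (B) from the introduction.

\begin{theorem}\label{main profinite}
Every small profinite group has an open nilpotent subgroup.
\end{theorem}
{\em Proof.} Let $(H,G)$ be a small profinite group, and consider the series from Theorem \ref{structure}(i). Suppose a factor is a Cartesian power of a non-abelian simple group. Its minimal normal subgroups generate a dense invariant subgroup, namely the group of elements of finite support. By Fact \ref{closed}, this subgroup is the whole factor, so the factor is finite. Refining the remaining factors, we obtain a finite series of $\emptyset$-closed normal subgroups of $H$ in which each factor is finite or elementary abelian.

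We argue by induction on the length of such a series. Let $V$ be its smallest nontrivial term. By the induction hypothesis, $H/V$ has an open nilpotent subgroup, which we may take to be $G$-invariant. Replacing $H$ by the preimage of this subgroup, we can assume that $H/V$ is nilpotent. If $V$ is finite, then $C_H(V)$ is open and nilpotent, and we are done.

So assume that $V$ is elementary abelian of exponent $p$. Write $H/V=P\times Q$, where $P$ is pro-$p$ and $Q$ is pro-$p'$. By Corollary \ref{solvable}(i), $P$ acts nilpotently on $V$. Let $Q_0\geq Q_1\geq\dots$ be $G$-invariant open normal subgroups of $Q$ forming a basis at the identity.

We check that the invariant subgroup $\bigcup_nC_V(Q_n)$ is dense in $V$. Let $W$ be an open $Q$-submodule of $V$. Some $Q_n$ acts trivially on $V/W$. For every open $Q$-submodule $W'\leq W$, the action of $Q_n$ on $V/W'$ is coprime, so the fixed points of $Q_n$ in $V/W'$ map onto $V/W$. By compactness, $V=C_V(Q_n)+W$.

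By Fact \ref{closed}, $V=\bigcup_nC_V(Q_n)$, and so $V=C_V(Q_n)$ for some $n$. The nilpotent group $P\times Q_n$ then acts nilpotently on $V$. Its preimage in $H$ is therefore an open nilpotent subgroup. \hfill $\blacksquare$\\

Thus Newelski's conjecture is equivalent to Conjecture (C) alone. Through the implications proved in \cite{Kr1}, Theorem \ref{main profinite} also gives the corresponding statement for rings: small profinite rings are nilpotent-by-finite.

Finally, we give a consequence for first order theories. A complete countable theory is small if it has countably many complete $n$-types over $\emptyset$ for every $n$.

\begin{corollary}
Let $\Gamma$ be a group definable over a finite set $A$ in a monster model $\mathfrak{C}$ of a small theory. Let $\Gamma^0_A$ be the intersection of all $A$-definable subgroups of finite index in $\Gamma$. Then there is an $A$-definable subgroup $\Gamma_1$ of finite index such that $\Gamma_1/\Gamma^0_A$ is nilpotent.
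\end{corollary}
{\em Proof.} By saturation, $H=\Gamma/\Gamma^0_A$ is the inverse limit of the countably many finite quotients of $\Gamma$ by $A$-definable normal subgroups. The group $Aut(\mathfrak{C}/A)$ acts on $H$ and preserves this inverse system. So the closure $G$ of its image in the automorphism group of $H$ is compact. There are countably many $n$-types over $A$, so $G$ has countably many orbits on $H^n$. By Theorem \ref{main profinite}, $H$ has an open nilpotent subgroup. This subgroup contains $\Gamma_1/\Gamma^0_A$ for some $A$-definable $\Gamma_1$ of finite index. \hfill $\blacksquare$\\

The length of the tuples on which our proof produces $2^{\aleph_0}$ orbits depends on the group, for instance through the number $m$ in Lemma \ref{bounded}. We do not know whether this is necessary.

\begin{question}
Is there $n$ such that every non-nilpotent pro-$p$ group has at least $2^{\aleph_0}$ automorphism orbits on $n$-tuples?
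\end{question}

\end{document}
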